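\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.2cm]{geometry}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\Aa}{\mathcal A}
\newcommand{\R}{\mathbb R}
\newcommand{\Qq}{\mathcal Q}
\newcommand{\Pp}{\mathcal P}
\newcommand{\conv}{\operatorname{conv}}

\title{\scshape Annulus graphs determine their ratio of radii}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\Aa_d(x)$ be the family of finite graphs obtained from points of $\R^d$ by joining the pairs whose distance lies in an interval $[R_1,R_2]$ with $R_2/R_1=x\in[1,\infty]$. Lichev and Mihaylov proved that these families are pairwise incomparable once the ratios exceed a constant depending on $d$. We determine all inclusions: $\Aa_d(x)\subseteq\Aa_d(y)$ if and only if $x=y$ or $d=x=1$. Outside this exceptional case, a single finite graph determines $x$ to any prescribed accuracy. For $d\ge2$ and $1<x<\infty$, this follows from a rigidity theorem of Beckman--Quarles type. We also extend their exponential lower bound on $\sup_{G\in\Aa_d(x)}\chi(G)/\omega(G)$ from $x\ge1.2$ to all $x\ge1$.
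\end{abstract}

\section{Introduction}

Fix $R_2\ge R_1\ge0$ with $R_2>0$. An \emph{$(R_1,R_2)$-annulus embedding} of a graph $G$ in $\R^d$ is an injective map $F:V(G)\to\R^d$ such that distinct vertices $u,v$ are adjacent exactly when $R_1\le|F(u)-F(v)|\le R_2$. By scaling, the family of finite graphs with such an embedding depends only on $d$ and on $x=R_2/R_1\in[1,\infty]$. We denote it by $\Aa_d(x)$. Its two extremes are the (faithful) unit distance graphs $\Aa_d(1)$ and the unit disc graphs $\Aa_d(\infty)$.

Intermediate ratios occur in random network models~\cite{GMPS} and in variants of the Hadwiger--Nelson problem~\cite{GJSW}. The families themselves were studied by Lichev and Mihaylov~\cite{LM}, who proved two theorems. The first gives a constant $C(d)$ such that $\Aa_d(x)\not\subseteq\Aa_d(y)$ for all distinct real $x,y\ge C(d)$. The second says that $\sup_{G\in\Aa_d(x)}\chi(G)/\omega(G)$ is at most exponential in $d$, and at least exponential if $x\ge1.2$. Here $\chi$ is the chromatic number and $\omega$ is the clique number. They left the range $1\le x<1.2$ as an open question. We know of no later improvement of either theorem.

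The problem of recovering a shape from the graphs that it defines has also been studied for planar convex bodies, by Aamand, Abrahamsen, Knudsen and Rasmussen~\cite{AAKR} and by Abrahamsen and Walczak~\cite{AW}. Another relative is the theorem of Beckman and Quarles~\cite{BQ}: for $d\ge2$, a map $\R^d\to\R^d$ preserving unit distances is an isometry. An annulus embedding need not preserve any distance, and an additional difficulty is that a non-edge may be either too short or too long.

\subsection{Our results}

Our main theorem settles the comparison problem in every dimension and for every pair of ratios.

\begin{theorem}\label{thm:main}
Fix $d\ge1$ and $x,y\in[1,\infty]$. Then $\Aa_d(x)\subseteq\Aa_d(y)$ if and only if $x=y$ or $d=x=1$.

Moreover, if $(d,x)\ne(1,1)$, then for every neighbourhood $I$ of $x$ in $[1,\infty]$ there is a graph in $\Aa_d(x)$ that belongs to no family $\Aa_d(y)$ with $y\notin I$.
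\end{theorem}

One cannot replace $I$ by $\{x\}$. Indeed, an embedding of a finite graph remains valid when $R_2$ is slightly increased, and when $R_1=0$ is replaced by a small positive number.

For $1\le x<\infty$, let $\Gamma_x$ be the infinite graph on $\R^d$ in which $p\sim q$ if $1\le|p-q|\le x$. We write $\Gamma_x[T]$ for its subgraph induced by $T$. The main case of Theorem~\ref{thm:main} comes from the following rigidity statement.

\begin{theorem}\label{thm:rigid}
Fix $d\ge1$, $x\in(1,\infty)$, $\varepsilon>0$ and a finite set $S\subset\R^d$. There is a finite set $T\supseteq S$ such that, for all radii $R_1,R_2$, every $(R_1,R_2)$-annulus embedding $F$ of $\Gamma_x[T]$ in $\R^d$ satisfies $R_1>0$ and $|R_2/R_1-x|<\varepsilon$. If $d\ge2$, it also satisfies
\[
\left|\frac{|F(p)-F(q)|}{R_1}-|p-q|\right|<\varepsilon\qquad\text{for all }p,q\in S.
\]
\end{theorem}

\begin{corollary}\label{cor:dim}
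For all $d,d'\ge1$ and $x,y\in[1,\infty]$, we have $\Aa_d(x)=\Aa_{d'}(y)$ only if $(d,x)=(d',y)$.
\end{corollary}

We also answer the question about the chromatic number.

\begin{theorem}\label{thm:chi}
There is $m>1$ such that $\sup_{G\in\Aa_d(x)}\chi(G)/\omega(G)\ge m^d$ for all $d\ge2$ and $x\in[1,\infty)$. Moreover, this supremum is at least $(\sqrt2+o(1))^d$ as $d\to\infty$, uniformly in $x$.
\end{theorem}

The base obtained in~\cite{LM} for $x\ge1.2$ is $1.003$. Our base $\sqrt2$ relies, for $x<\sqrt2$, on a recent preprint of Davies~\cite{Dav}. All the other statements use only published results.

\paragraph{Outline of the proofs.} The argument in~\cite{LM} separates short from long non-edges by means of large cliques, which are available only for large $x$. We look at the two boundary spheres of the annulus instead. A contraction argument first shows that the ratio of radii cannot decrease. This allows us to pass to a limit of embeddings of larger and larger subgraphs of $\Gamma_x$. For $d\ge2$, we then consider four spheres, of radii $1,x,x,1$, through $d$ nearby points. They give four spheres through the images of these points, and linear dependences between their equations show that inner boundaries are sent to inner boundaries and outer ones to outer ones. The Beckman--Quarles theorem finishes the proof. The cases $d=1$ and $x=1$ need separate arguments. For Theorem~\ref{thm:chi}, we use that a ball of radius $1/\sqrt2$ contains only small cliques, whatever the value of $x$.

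\paragraph{Plan of the paper.} Section~\ref{sec:main} contains the proofs of Theorems~\ref{thm:main} and~\ref{thm:rigid} and of Corollary~\ref{cor:dim}. Theorem~\ref{thm:chi} is proved in Section~\ref{sec:chi}, and Section~\ref{sec:disc} collects remarks and open questions.

\section{Proof of Theorems~\ref{thm:main} and~\ref{thm:rigid}}\label{sec:main}

We write $B(p,r)$ for the closed ball with centre $p$ and radius $r$. Until Section~\ref{sec:extreme}, we fix $x\in(1,\infty)$.

Two points at distance at most $x-1$ have a common neighbour in $\Gamma_x$ on the line through them. Hence, with $K_0=2\lceil x/(x-1)\rceil$, the graph distance satisfies
\begin{equation}\label{eq:dist}
\operatorname{dist}_{\Gamma_x}(p,q)\le|p-q|/x+K_0.
\end{equation}

\subsection{Smaller ratios}

For $y<x$, the edges alone already give an obstruction. Recall that a homomorphism is a map sending edges to edges. The minimality argument below is the usual one for cores of graphs~\cite{HN}.

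\begin{proposition}\label{prop:hom}
For every $d\ge1$ and $y\in[1,x)$, some finite induced subgraph of $\Gamma_x$ has no homomorphism to $\Gamma_y$.
\end{proposition}

\begin{proof}
Suppose that all of them have one. Let $G$ be a finite graph with a homomorphism to $\Gamma_x$ whose image $S$ lies in $B(0,R)$. Add to $S$ the origin and shortest paths from it to the points of $S$, and map the resulting induced subgraph to $\Gamma_y$ with $0\mapsto0$. By~\eqref{eq:dist}, this gives a homomorphism $G\to\Gamma_y$ with image in $B(0,y(R/x+K_0))$. As $\Gamma_y$ is a subgraph of $\Gamma_x$, the step may be repeated. The map $R\mapsto y(R/x+K_0)$ is a contraction. So there is a constant $K$ such that every finite subgraph of $\Gamma_x$ has a homomorphism to $\Gamma_y[B(0,K)]$.

For a finite set $N\subset\R^d$, let $H(N)$ be the graph on $N$ whose edges are the pairs at distance in the \emph{open} interval $(1,x)$. Dilating by a factor $\lambda\in(1,x/y)$ and rounding to a sufficiently fine finite net $N$ of $B(0,\lambda K)$ gives a homomorphism $\Gamma_y[B(0,K)]\to H(N)$. By compactness, as in~\cite{dBE}, there is a homomorphism $\phi:\Gamma_x\to H(N)$. Choose $N$ and $\phi$ with $|N|$ minimal. Then every homomorphism $H(N)\to H(N)$ is a bijection, since otherwise composing it with $\phi$ would contradict minimality.

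Fix $v_0\in N$ and $\tau>0$ such that all edges of $H(N)$ have length in $(1+\tau,x-\tau)$. Given $p,p'$ with $|p-p'|<\tau$, set $\iota(v)=v-v_0+p$ for $v\in N$. Let $\iota'$ agree with $\iota$ except that $\iota'(v_0)=p'$. Both maps are homomorphisms $H(N)\to\Gamma_x$. Thus $\phi\circ\iota$ and $\phi\circ\iota'$ are bijections of $N$ that agree outside $v_0$. They agree at $v_0$ too, that is, $\phi(p)=\phi(p')$. Hence $\phi$ is constant, which is impossible since $\Gamma_x$ has edges.
\end{proof}

\subsection{Limit embeddings}

From now on we scale the outer radius of an embedding to $1$. An $(a,1)$-annulus embedding is \emph{strict} if $0<a<1$ and no two vertices are at distance exactly $a$ or $1$. Any annulus embedding of a finite graph becomes strict after an arbitrarily small change of the radii and a rescaling.

A \emph{limit embedding} consists of a map $f:\R^d\to\R^d$ and a number $s\in[0,1)$ with the following property. For every finite $T\subset\R^d$ and $\eta>0$, there is a strict $(a,1)$-annulus embedding $F$ of $\Gamma_x[T]$ such that
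\begin{equation}\label{eq:approx}
|a-s|<\eta\qquad\text{and}\qquad|F(p)-f(p)|<\eta\quad\text{for all }p\in T.
\end{equation}
It follows that
\begin{equation}\label{eq:closed}
|f(p)-f(q)|\in[s,1]\ \text{ if }p\sim q,\qquad|f(p)-f(q)|\notin(s,1)\ \text{ if }p\not\sim q.
\end{equation}
By~\eqref{eq:dist}, $f$ is bounded on bounded sets.

\begin{proposition}\label{prop:limit}
Every limit embedding has $s=1/x$. If $d\ge2$, then $p\mapsto xf(p)$ is an isometry.
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm:rigid} assuming Proposition~\ref{prop:limit}]
Suppose that for every finite $T\supseteq S\cup\{0\}$, some $(s_T,1)$-annulus embedding $F_T$ of $\Gamma_x[T]$ violates the conclusion. We may assume that $F_T(0)=0$. Take an ultrafilter on these sets $T$ that contains $\{T:T\supseteq T_0\}$ for every finite $T_0$.

Once $T$ contains a shortest path from $0$ to $p$, we have $|F_T(p)|\le\operatorname{dist}_{\Gamma_x}(0,p)$. So the limits $f(p)=\lim F_T(p)$ and $s=\lim s_T$ along the ultrafilter exist. Proposition~\ref{prop:hom} with $y=(1+x)/2$ gives $s\le1/y<1$. Hence $(f,s)$ is a limit embedding. By Proposition~\ref{prop:limit}, $s_T\to1/x$, and for $d\ge2$ also $|F_T(p)-F_T(q)|/s_T\to|p-q|$ for all $p,q\in S$. This contradicts the choice of the maps $F_T$.
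\end{proof}

We now fix a limit embedding $(f,s)$. The map $f$ has no evident regularity, but an observation of Blumberg~\cite{Blu} provides what we need. Call a point $p$ \emph{typical} if, for every $\eta>0$, the set $\{z:|f(z)-f(p)|<\eta\}$ is dense in some neighbourhood of $p$.

\begin{lemma}\label{lem:typical}
Every countable subset of $\R^d$ has a translate consisting of typical points.
\end{lemma}

\begin{proof}
For each ball $B$ with rational centre and radius, the boundary of the closed set $\overline{f^{-1}(B)}$ is nowhere dense. If $p$ lies on none of these boundaries, then it is an interior point of $\overline{f^{-1}(B)}$ whenever $f(p)\in B$, and so it is typical. Thus the points that are not typical form a meagre set, and Baire's theorem applies.
\end{proof}

\subsection{Dimension at least two}

Here we assume $d\ge2$. The main step is that the two boundaries of the annulus keep their roles.

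\begin{lemma}\label{lem:key}
Let $u$ be a unit vector, and suppose that $p$, $p\pm u$ and $p\pm xu$ are typical. Then
\[
|f(p+u)-f(p)|=s\qquad\text{and}\qquad|f(p+xu)-f(p)|=1.
\]
\end{lemma}

Its proof uses two facts about spheres. Say that a finite set $\Qq\subset\R^d$ \emph{$\rho$-shatters} the points $Z_1,\dots,Z_k$ if, for every $\tau\in\{-1,1\}^k$, some $Q\in\Qq$ satisfies $\tau_j(\rho^2-|Z_j-Q|^2)>0$ for all $j$.

\begin{lemma}\label{lem:shatter}
Suppose that $\Qq$ has diameter at most $\delta$ and $\rho$-shatters $Z_1,\dots,Z_k$. Then these points are affinely independent, and some convex combination of the functions $X\mapsto\rho^2-|X-Q|^2$, $Q\in\Qq$, vanishes at all of them. This combination has the form
\[
X\mapsto R^2-|X-O|^2,\qquad\text{where }O\in\conv\Qq\text{ and }\rho^2-\delta^2\le R^2\le\rho^2.
\]
\end{lemma}

\begin{proof}
Let $v_Q=(\rho^2-|Z_j-Q|^2)_{j=1}^k$. For every nonzero $\lambda\in\R^k$, the product $\langle\lambda,v_Q\rangle$ takes both signs as $Q$ varies. If $\lambda$ were an affine dependence of the points $Z_j$, this product would not depend on $Q$. So the points are affinely independent.

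By the separation theorem, $\sum_Q\mu_Qv_Q=0$ for some probability vector $\mu$. The corresponding combination has the stated form, with $O=\sum_Q\mu_QQ$ and $R^2=\rho^2-\sum_Q\mu_Q|Q-O|^2$.
\end{proof}

\begin{lemma}\label{lem:noshatter}
Suppose that $\Qq$ has diameter at most $\delta$ and $1$-shatters $Z_0,\dots,Z_d\in\R^d$. If every $d$ of these points lie on a sphere of radius at most $a<1$, then $5\delta^2\ge4(1-a^2)$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:shatter}, the points span a simplex whose circumcentre lies in $\conv\Qq$ and whose circumradius satisfies $1-\delta^2\le R^2\le1$. Take the circumcentre as the origin. If $R\le a$, we are done, so let $D=\sqrt{R^2-a^2}>0$. Every facet has circumradius at most $a$, so its hyperplane is at distance at least $D$ from the origin. Hence the barycentric coordinates $b_0,\dots,b_d$, viewed as affine functions, satisfy $|b_j(0)|\ge D|\nabla b_j|>0$.

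Choose $Q\in\Qq$ such that $\gamma_j=1-|Z_j-Q|^2$ and $b_j(0)$ have opposite signs for every $j$. The affine function $L(X)=1-R^2-|Q|^2+2\langle Q,X\rangle$ takes the value $\gamma_j$ at $Z_j$, so $L=\sum_j\gamma_jb_j$. Therefore
\[
|Q|^2\ge-L(0)=\sum_j|\gamma_j|\,|b_j(0)|\ge D\sum_j|\gamma_j|\,|\nabla b_j|\ge D|\nabla L|=2D|Q|.
\]
The sums are positive, so $Q\ne0$. Thus $\delta\ge|Q|\ge2D$, and $\delta^2\ge4(1-\delta^2-a^2)$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:key}]
Assume that $p=0$, and set
\[
(c_1,c_2,c_3,c_4)=(u,xu,-xu,-u),\qquad r_i=|c_i|,\qquad\rho_i=|f(c_i)-f(0)|.
\]
The origin is adjacent to $c_i$. Since $c_i$ is typical, the origin also has non-neighbours $q$ with $f(q)$ arbitrarily close to $f(c_i)$. By~\eqref{eq:closed}, $\rho_i\in\{s,1\}$. Call $i$ \emph{inner} if $\rho_i=s$ and \emph{outer} if $\rho_i=1$. We show that the inner indices are exactly $1$ and $4$. Fix $\eta>0$ sufficiently small in terms of $1-s$.

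\medskip\noindent\textbf{Step 1: a configuration in $\Gamma_x$.}
Let $h>0$ be small. Let $z_1,\dots,z_d$ be the vertices of a regular simplex in $u^\perp$ with centre $0$ and circumradius $h$. Write $h_r=r-\sqrt{r^2-h^2}$, so that $0<h_x<h_1\le h^2$. Let $o_i$ be the point of the segment from $0$ to $c_i$ at distance $r_i$ from all the $z_j$. The spheres of radius $r_i$ about $o_i$ cross the line $\R u$ near the origin at $-h_1u$, $-h_xu$, $h_xu$ and $h_1u$, respectively. Put
\[
w_0=-2h_1u,\qquad w_1=-\tfrac12(h_1+h_x)u,\qquad w_2=0,\qquad w_3=\tfrac12(h_1+h_x)u.
\]
None of the distances $|o_i-w_k|$ equals $1$ or $x$. The following table has a $+$ exactly when $o_i\sim w_k$.
\begin{equation}\label{eq:table}
\begin{array}{c|cccc}
&w_0&w_1&w_2&w_3\\\hline
i=1&+&-&-&-\\
i=2&-&-&+&+\\
i=3&+&+&+&-\\
i=4&-&-&-&-
\end{array}
\end{equation}

We claim that there are finite sets $\Pp_i\subseteq\Pp_i'$, which tend to $c_i$ as $h\to0$, with two properties.
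\begin{itemize}
\item[(a)] Every subset of $\{z_1,\dots,z_d\}$ is the neighbourhood in this set of some point of $\Pp_i$. All points of $\Pp_i$ are joined to $w_0,\dots,w_3$ according to row $i$ of~\eqref{eq:table}.
\item[(b)] For every $d$-element set $Y\subset\{z_1,\dots,z_d,w_0\}$, every subset of $Y$ is the neighbourhood in $Y$ of some point of $\Pp_i'$.
\end{itemize}
For (a), the vectors $z_j-o_i$ are linearly independent. So an arbitrarily small move of $o_i$ makes each of the $d$ distances larger or smaller than $r_i$, as we please. For (b), the set $Y/h$ converges to $d$ affinely independent points of $u^\perp$. Hence $Y$ has circumradius $O(h)$, and its affine hull tends to $u^\perp$. There is therefore a point tending to $c_i$, outside this affine hull, at distance $r_i$ from all of $Y$. We move it in the same way.

Properties (a) and (b) are now guaranteed by strict inequalities, so they survive small perturbations. The points $0$ and $c_i$ are typical. Thus, for small $h$, we may perturb the configuration so that $f$ is within $\eta$ of $f(0)$ at all the $z_j$ and $w_k$, and within $\eta$ of $f(c_i)$ on $\Pp_i'$.

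\medskip\noindent\textbf{Step 2: four spheres in the image.}
Take a strict $(a,1)$-annulus embedding $F$ of the configuration satisfying~\eqref{eq:approx}. Denote the images of $z_j,w_k,\Pp_i,\Pp_i'$ by $Z_j,W_k,\Qq_i,\Qq_i'$. Each $\Qq_i'$ has diameter at most $4\eta$, and its points are at distance within $4\eta$ of $\rho_i$ from every $Z_j$ and $W_k$. So only one of the two radii matters for $\Qq_i'$. More precisely, set $(a_i,\sigma_i)=(a,-1)$ for inner $i$ and $(a_i,\sigma_i)=(1,1)$ for outer $i$. If $Q\in\Qq_i'$ and $X$ is one of the $Z_j,W_k$, then $\sigma_i(a_i^2-|X-Q|^2)$ is positive for an edge and negative for a non-edge.

By (a), $\Qq_i$ $a_i$-shatters $Z_1,\dots,Z_d$, so Lemma~\ref{lem:shatter} applies. Choose coordinates in which these points span the hyperplane $X_d=0$ and have circumcentre $0$ in it. Let $r$ be their circumradius, and let $e_d$ be the last basis vector. The convex combination given by the lemma is
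\[
\beta_i(X)=r^2-|X|^2+2t_iX_d,\qquad\text{where }t_ie_d\in\conv\Qq_i\text{ and }a_i^2-16\eta^2\le r^2+t_i^2\le a_i^2.
\]
By (a), the sign of $\sigma_i\beta_i(W_k)$ is the corresponding entry of~\eqref{eq:table}. As $a^2<1-16\eta^2$, we also have
\begin{equation}\label{eq:t}
|t_i|<|t_j|\qquad\text{whenever $i$ is inner and $j$ is outer.}
\end{equation}

\medskip\noindent\textbf{Step 3: linear dependences.}
Let $J$ be $\{1,2,3\}$ or $\{2,3,4\}$. Choose a nontrivial relation $\sum_{i\in J}\lambda_i\sigma_i(1,t_i)=0$ in $\R^2$. Then $\sum_{i\in J}\lambda_i\sigma_i\beta_i$ vanishes identically. The last three columns of~\eqref{eq:table}, restricted to $J$, and their negatives are all six non-constant sign vectors. Evaluating at $W_1,W_2,W_3$, we see that no non-constant sign vector $\tau$ satisfies $\tau_i\lambda_i\ge0$ for all $i\in J$. Hence the $\lambda_i$ are nonzero and have the same sign.

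It follows that the signs $\sigma_i$, $i\in J$, are not all equal. Moreover, for the index $i$ whose sign differs from the other two, $t_i$ is a convex combination of the other two values $t_j$. By~\eqref{eq:t}, this index is inner. So \emph{$J$ contains exactly one inner index, and the values $t_j$ at its two outer indices have opposite signs}, again by~\eqref{eq:t}. The set of inner indices is therefore $\{1,4\}$, $\{2\}$ or $\{3\}$.

\medskip\noindent\textbf{Step 4: the two remaining possibilities.}
Suppose that $i$ is the only inner index, and write $\{i,j\}=\{2,3\}$. Both $t_1$ and $t_4$ have the sign opposite to that of $t_j$, so
\[
|t_1-t_4|^2\le|t_1^2-t_4^2|\le16\eta^2.
\]
Thus $\Qq_1\cup\Qq_4$ has diameter at most $12\eta$. By (a) and the first column of~\eqref{eq:table}, it $1$-shatters $Z_1,\dots,Z_d,W_0$. By (b), $\Qq_i'$ $a$-shatters every $d$ of these points, so every $d$ of them lie on a sphere of radius at most $a$. Lemma~\ref{lem:noshatter} gives $5(12\eta)^2\ge4(1-a^2)$, which is false for small $\eta$. Hence the inner indices are $1$ and $4$.
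\end{proof}

We use the Beckman--Quarles theorem in the following finite form.

\begin{lemma}[Tyszka, see the Lemma in the proof of Theorem~1 in~\cite{Tys}]\label{lem:BQ}
For $d\ge2$, $p,q\in\R^d$ and $\varepsilon>0$, there is a finite set $T(p,q,\varepsilon)\subset\R^d$ containing $p$ and $q$ such that every map $g:T(p,q,\varepsilon)\to\R^d$ preserving unit distances satisfies $\bigl||g(p)-g(q)|-|p-q|\bigr|\le\varepsilon$.\qed
\end{lemma}

\begin{proof}[Proof of Proposition~\ref{prop:limit} for $d\ge2$]
Let $\Lambda_0=\mathbb Q^d\cup\{xe_1\}$. Choose a countable additive subgroup $\Lambda$ of $\R^d$ with $x\Lambda\subseteq\Lambda$ that contains a path of unit steps from $0$ to $xe_1$, as well as the sets $T(p,q,1/n)$ for all $p,q\in\Lambda_0$ and $n\ge1$. By Lemma~\ref{lem:typical}, after translating the argument of $f$ we may assume that all points of $\Lambda$ are typical.

By Lemma~\ref{lem:key}, $f$ sends unit distances in $\Lambda$ to the distance $s$, and $|f(xe_1)-f(0)|=1$. The path shows that $s>0$. By Lemma~\ref{lem:BQ}, $f/s$ preserves all distances in $\Lambda_0$. In particular $sx=1$, and after composing with an isometry we have $xf(q)=q$ for all $q\in\mathbb Q^d$.

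Now let $p$ be arbitrary. By~\eqref{eq:closed}, $B(xf(p),x)$ contains every rational point $q$ with $1<|p-q|<x$. So it contains the sphere of radius $x$ about $p$, which forces $xf(p)=p$.
\end{proof}

\subsection{Dimension one}

On the line, the order of the points replaces the geometry of spheres.

\begin{proof}[Proof of Proposition~\ref{prop:limit} for $d=1$]
We may assume that all points of $\mathbb Z+x\mathbb Z$ are typical. Fix $N\ge1$ and $0<\eta<(1-s)/10$, and consider the grid $P=\{m+nx:|m|,|n|\le N\}$. For a small $\theta>0$, choose points $z_{p,j}$, with $p\in P$ and $1\le j\le5$, such that
\[
|z_{p,j}-p-j\theta|<\theta/2\qquad\text{and}\qquad|f(z_{p,j})-f(p)|<\eta.
\]
The five points attached to $p$ form an independent set. For $j\ne k$, we have $z_{p,j}\sim z_{p+1,k}$ exactly when $k>j$, and $z_{p,j}\sim z_{p+x,k}$ exactly when $k<j$. Add the points $w_p=p-(1+x)/2$ for $p\in P$. Take a strict $(a,1)$-annulus embedding $F$ of this configuration satisfying~\eqref{eq:approx}, and write $Z_{p,j}=F(z_{p,j})$.

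For fixed $p$, the points $Z_{p,j}$ have diameter less than $4\eta<1$. Since they span no edge, their diameter is also less than $a$. Let $e\in\{1,x\}$ and $p,p+e\in P$. The differences $Z_{p+e,k}-Z_{p,j}$ span an interval of length less than $\min\{2a,1-a\}$, and they come from both edges and non-edges. So this interval contains exactly one of $\pm a,\pm1$, which we call $c(p,e)$. Consequently, for some $\sigma(p,e)\in\{-1,1\}$,
\begin{equation}\label{eq:order}
\sigma(p,e)\bigl(Z_{p+e,k}-Z_{p,j}-c(p,e)\bigr)\text{ has the sign of }k-j\text{ whenever }k\ne j.
\end{equation}
This shows that $\sigma(p,e)$ is the sign of both $Z_{p,3}-Z_{p,1}$ and $Z_{p+e,3}-Z_{p+e,1}$. As the grid is connected, all these signs agree. After a reflection, they equal $1$. The edges then lie above the threshold $c(p,e)$ for $e=1$ and below it for $e=x$, so
\[
c(p,1)\in\{a,-1\}\qquad\text{and}\qquad c(p,x)\in\{-a,1\}.
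\]

Consider a square $p,p+1,p+x,p+1+x$ of the grid. Let $c$ be either $c(p,1)+c(p+1,x)$ or $c(p+x,1)+c(p,x)$. Two applications of~\eqref{eq:order} give
\begin{equation}\label{eq:between}
Z_{p,1}<Z_{p+1+x,3}-c<Z_{p,5}.
\end{equation}
The vertex $w_p$ is adjacent to $z_{p,1}$ and $z_{p,5}$, but not to $z_{p+1+x,3}$. Since $Z_{p,5}-Z_{p,1}<a$, these two points lie on the same side of $F(w_p)$. So every vertex embedded between them is adjacent to $w_p$, and hence $c\ne0$.

Thus each of the pairs $(c(p,1),c(p+1,x))$ and $(c(p+x,1),c(p,x))$ equals $(a,1)$ or $(-1,-a)$. By~\eqref{eq:between}, their sums differ by less than $a$, so the two pairs are equal. Neighbouring squares share a side, and therefore the same pair occurs throughout the grid.

Each $c(p,e)$ is within $4\eta$ of $f(p+e)-f(p)$. We sum along the grid and let $\eta\to0$. As $N$ was arbitrary,
\[
|f(m+nx)-f(0)|\in\{|ms+n|,\ |m+ns|\}\qquad\text{for all }m,n\in\mathbb Z.
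\]
Take $m=-\lfloor nx\rfloor$ and $n\to\infty$. The left-hand side stays bounded, while $|m+ns|\to\infty$ because $s<x$. Hence $ms+n=n(1-sx)+O(1)$ is bounded, and $s=1/x$.
\end{proof}

\subsection{The extreme ratios and the end of the proof}\label{sec:extreme}

For $x=1$, we combine Ramsey's theorem with the standard lifting of spheres to hyperplanes.

\begin{proposition}\label{prop:unit}
For every $d\ge2$ and $y_0\in(1,\infty)$, some graph in $\Aa_d(1)$ belongs to no family $\Aa_d(y)$ with $y\in[y_0,\infty]$.
\end{proposition}

\begin{proof}
Let $n$ be large. Take points $z_1,\dots,z_n$ on a sphere of radius $1/3$, with no $d+1$ of them in a hyperplane. For every $d$-element set $J\subset\{1,\dots,n\}$, choose a point $q_J$ at distance $1$ from all $z_j$ with $j\in J$. Two distinct spheres meet within a hyperplane, so $q_J$ is at distance $1$ from no other $z_j$. Let $G$ be the unit distance graph on all these points. As $d\ge2$, every vertex is at graph distance at most $3$ from $z_1$.

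Suppose that $G$ has an $(a,1)$-annulus embedding with $0\le a\le1/y_0$, and denote the images by $Z_j$ and $Q_J$. Partition $B(Z_1,3)$ into cells of diameter less than $(1-1/y_0)/2$, their number depending only on $d$ and $y_0$. By the pigeonhole principle and Ramsey's theorem for $d$-element sets, there is a set $U$ of $2d+3$ indices such that all $Z_j$ with $j\in U$ lie in one cell and all $Q_J$ with $J\subset U$ lie in one cell.

The distances between these two groups differ by less than $1-a$. So they are all larger than $a$ or all smaller than $1$. In either case, for each $J\subset U$ there is an affine function $L_J$ of $\widehat Z_j=(Z_j,|Z_j|^2)\in\R^{d+1}$ such that, for $j\in U$, we have $L_J(\widehat Z_j)\ge0$ exactly when $j\in J$.

By Radon's theorem, there are disjoint sets $U_1,U_2\subset U$ with $|U_1|\le|U_2|$ and $|U_1|+|U_2|=d+3$ whose lifted points have intersecting convex hulls. Since $|U_1|\le\lfloor(d+3)/2\rfloor\le d$, we can choose $J$ with $U_1\subseteq J\subseteq U\setminus U_2$. Then $L_J$ is nonnegative on the first convex hull and negative on the second, a contradiction.
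\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The second assertion follows from Theorem~\ref{thm:rigid} if $1<x<\infty$, and from Proposition~\ref{prop:unit} if $x=1$ and $d\ge2$. If $x=\infty$, take a large complete graph: as noted in~\cite{LM}, a volume comparison bounds the cliques in $\Aa_d(y)$ by $(2y+1)^d$.

Choosing $I$ with $y\notin I$ now gives the first assertion when $(d,x)\ne(1,1)$. Finally, $\Aa_1(1)$ consists of the disjoint unions of paths. These lie in every $\Aa_1(y)$: place consecutive vertices at distance $R_2$ and different paths far apart.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:dim}]
The case $d=d'$ follows from Theorem~\ref{thm:main}. Suppose that $d>d'$ and $\Aa_d(x)\subseteq\Aa_{d'}(y)$. Since $\Aa_{d'}(y)\subseteq\Aa_d(y)$, the same theorem gives $x=y$.

If $x=1$, the graph $K_{d+1}$ gives a contradiction. If $1<x<\infty$, apply Theorem~\ref{thm:rigid} to the vertex set of a regular $d$-simplex; for small $\varepsilon$, its image cannot lie in a hyperplane. If $x=\infty$, consider the grid graph on $\{1,\dots,n\}^d$. It has diameter less than $dn$ and an independent set of size at least $n^d/2$. An embedding in $\R^{d'}$ would bound this size by $O(n^{d'})$.
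\end{proof}

\section{Proof of Theorem~\ref{thm:chi}}\label{sec:chi}

We start from a classical bound of Rankin~\cite{Ran}: at most $2d$ nonzero vectors of $\R^d$ can have pairwise nonpositive inner products. If $p,q\in B(0,1/\sqrt2)$ and $|p-q|\ge1$, then $p,q\ne0$ and $2\langle p,q\rangle\le|p|^2+|q|^2-1\le0$. Therefore, for every $x\ge1$,
\begin{equation}\label{eq:rankin}
\text{a ball of radius $1/\sqrt2$ contains at most $2d$ vertices of any clique of $\Gamma_x$.}
\end{equation}

\begin{proof}[Proof of the first assertion]
Let $k$ be the largest prime with $n=4k\le d$, so that $n=(1-o(1))d$. Let $V$ be the set of vectors in $\{\pm(2n)^{-1/2}\}^n$ with exactly $n/2$ positive entries. They have norm $1/\sqrt2$, so $\omega(\Gamma_x[V])\le2d$ by~\eqref{eq:rankin}. Two of them whose positive entries share exactly $k$ positions are at distance $1$, and hence adjacent.

Frankl and Wilson~\cite{FW} proved that a family of $2k$-subsets of a $4k$-set, no two of which meet in exactly $k$ elements, has at most $2\binom{4k-1}{k-1}$ members. Thus, for all $x\ge1$,
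\[
\chi(\Gamma_x[V])\ge\frac{\binom{4k}{2k}}{2\binom{4k-1}{k-1}}=\left(\frac{3^{3/4}}{2}+o(1)\right)^d.
\]
Since $3^{3/4}/2>1.13$, this settles all sufficiently large $d$. In each of the finitely many remaining dimensions $d\ge2$, a regular pentagon of side $x$ induces a $5$-cycle, for which $\chi/\omega=3/2$. So a single $m>1$ works for all $d$ and $x$.
\end{proof}

\begin{proof}[Proof of the second assertion]
By the de Bruijn--Erd\H{o}s theorem~\cite{dBE}, it is enough to find an induced subgraph of $\Gamma_x$, possibly infinite, with the required ratio.

Suppose that $x\ge\sqrt2$, and let $B=B(0,1/\sqrt2)$. An independent set of $\Gamma_x[B]$ has diameter at most $1$. By the isodiametric inequality, its closure has volume at most that of $B(0,1/2)$. Hence $\chi(\Gamma_x[B])\ge2^{d/2}$, while $\omega(\Gamma_x[B])\le2d$ by~\eqref{eq:rankin}.

Suppose now that $1\le x\le\sqrt2$. Davies~\cite{Dav} proved that $\chi(\Gamma_1)\ge(2+o(1))^d$, and $\chi(\Gamma_x)\ge\chi(\Gamma_1)$. A clique of $\Gamma_x$ has diameter at most $\sqrt2$, so by Jung's theorem it lies in a ball of radius $1$. By a theorem of Rogers~\cite{Rog}, such a ball can be covered by $(\sqrt2+o(1))^d$ balls of radius $1/\sqrt2$. Now~\eqref{eq:rankin} gives $\omega(\Gamma_x)\le(\sqrt2+o(1))^d$, and the bound follows. None of the error terms depends on $x$.
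\end{proof}

\section{Discussion}\label{sec:disc}

The assumption $d\ge2$ in the last part of Theorem~\ref{thm:rigid} is needed. For $d=1$ and integer $x$, every increasing bijection of $\R$ that commutes with the translation by $1$ is an automorphism of $\Gamma_x$.

It also matters that the two families in Theorem~\ref{thm:main} have the same dimension. The helix $t\mapsto(t,\cos t,\sin t)$ turns a distance $\tau$ into $D(\tau)=(\tau^2+2-2\cos\tau)^{1/2}$, and $D$ is strictly increasing. Hence, for $1<x<\infty$, we have $\Aa_1(x)\subseteq\Aa_3(y)$ with $y=D(x)/D(1)<x$. It would be interesting to know, for given $d$ and $x\ne y$, the least $d'$ (if there is one) with $\Aa_d(x)\subseteq\Aa_{d'}(y)$.

Our proof of Theorem~\ref{thm:rigid} uses compactness and gives no bound on $|T|$. How many vertices are needed to determine the ratio to within $\varepsilon$? In particular, for fixed $d$ and $x$, is a number polynomial in $1/\varepsilon$ enough?

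Finally, Theorem~\ref{thm:chi} and the upper bound in~\cite{LM} show that $\sup_{G\in\Aa_d(x)}\chi(G)/\omega(G)=\exp(\Theta(d))$ uniformly in $x\ge1$. We do not determine the base of this exponential. For $x=1$, where cliques have at most $d+1$ vertices, doing so amounts to finding the growth rate of the chromatic number of $\R^d$, which is open (see~\cite{Dav}).

\end{document}
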